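# A Short Proof of the Power-Scaling Laws for Uplink Massive MIMO in Ricean Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the power-scaling laws of Zhang, Jin, Wong, Zhu and Matthaiou for uplink massive multiple-input multiple-output (MIMO) systems in Ricean fading. One argument covers maximal-ratio combining (MRC) and zero-forcing (ZF) receivers, perfect and imperfect channel state information (CSI), and every transmit power $E_u/M^\alpha$ with $\alpha>0$, where $M$ is the number of antennas. It needs only one variance computation and the concavity of the logarithm, and it yields an explicit error bound for finite $M$. We also determine exactly when the laws survive coinciding angles of arrival.

## I. Introduction

A base station (BS) with a large antenna array can separate many users by linear processing [1], and its array gain lets them transmit with little power. For Rayleigh fading, Ngo, Larsson and Marzetta [2] showed that the power may decrease as $1/M$ with perfect CSI and as $1/\sqrt M$ with estimated CSI. Zhang *et al.* [3] extended these laws to Ricean fading and found that a line-of-sight (LOS) component restores the $1/M$ scaling under estimated CSI. Their main result, [3, Theorems 1, 3, 5 and 7], is a deterministic equivalent of the ergodic rate for every power $E_u/M^\alpha$, $\alpha>0$.

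The proof in [3] treats the four combinations of receiver and CSI separately. It rests on two laws of large numbers, obtained by expanding inner products term by term, and then takes limits inside the expected logarithm. That last step needs more justification than is given there. For instance, it uses $M^{-\alpha}(\|\mathbf g_n\|^2-M\beta_n)\to0$ almost surely, which by the central limit theorem fails for $\alpha\le1/2$. The same route is followed in [4] for quantized receivers. The finite-$M$ bounds of [2] avoid such limits, but they use exact inverse moments of central chi-squared and Wishart laws, which are specific to Rayleigh fading. Other Ricean analyses concern LOS-only beamforming [5], a different rate bound [6], or random matrix asymptotics [7].

The work closest to our method is that of Matthaiou *et al.* [8]. They prove mean-square convergence of the Ricean Gram matrix, note that estimated CSI has the same structure as perfect CSI, and identify aligned LOS vectors as an obstruction. They do not derive a bound on the ergodic rate from this convergence. Our contributions are as follows:

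- We bound the *relative* loss of rate, for each channel realization, by a simple function of the normalized Gram matrix. One expectation then proves all four theorems. No almost-sure limits, inverse moments, tail estimates or exchanges of limit and expectation are needed.
- We show that the angular separation used implicitly in [3] cannot be dropped, and we give the exact condition for each user.

Section II describes the model. Section III-A proves the scaling laws, using only the short calculation in Appendix A. Sections III-B and III-C are supplements on coinciding angles and on the closed-form approximations of [3]. Section IV concludes.

*Notation.* Vectors and matrices are in boldface, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ and $\|\cdot\|_F$ are the Euclidean and Frobenius norms. As $M$ grows, all parameters except the transmit power are fixed.

## II. System Model

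### A. Channel Model

We use the model of [3]. A BS with $M\ge N$ antennas serves $N$ single-antenna users, each with transmit power $p_u>0$, and the noise has unit variance. User $i$ has large-scale gain $\beta_i>0$, Ricean factor $K_i\ge0$, arrival angle $\theta_i$ and channel

$$
\mathbf g_i=\sqrt{\tfrac{\beta_i}{K_i+1}}\left(\sqrt{K_i}\,\bar{\mathbf h}_i+\mathbf z_i\right),\qquad [\bar{\mathbf h}_i]_m=e^{-j(m-1)\pi\sin\theta_i},
$$

where the $\mathbf z_i\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ are independent.

With imperfect CSI, the LOS parts are known and the scattered parts are estimated from orthogonal pilots of length $\tau$. The minimum mean-square-error estimate in [3, Sec. II-B] has the form

$$
\hat{\mathbf g}_i=\sqrt{\tfrac{\beta_i}{K_i+1}}\left(\sqrt{K_i}\,\bar{\mathbf h}_i+\sqrt{\eta_i}\,\mathbf w_i\right),\qquad \eta_i=\frac{\tau p_u\beta_i}{1+\tau p_u\beta_i},
\tag{1}
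$$

with independent $\mathbf w_i\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$. Perfect CSI is the case $\eta_i=1$ of the same form, and in that case we put $\tau=0$ in the bounds below.

Two distinct users $i,k$ are called *aligned* if $K_iK_k>0$ and $\sin\theta_i-\sin\theta_k\in2\mathbb Z$, so that they share an LOS vector. The analysis in [3] tacitly excludes this, since its Appendix B divides by $\sin(\frac\pi2[\sin\theta_i-\sin\theta_k])$. We define the constants

$$
B=\sum_{i=1}^N\beta_i,\qquad c=1+\max_{i,k}\frac1{\left|\sin\left(\frac\pi2[\sin\theta_i-\sin\theta_k]\right)\right|}.
$$

The maximum runs over non-aligned pairs $i\ne k$ with $K_iK_k>0$, and is zero if there are none.

### B. Achievable Uplink Rate

With a combining vector $\mathbf a$, user $n$ has rate $R_n=\mathbb E\{\log_2(1+\gamma_n)\}$, where

$$
\gamma_n=\frac{p_u|\mathbf a^H\hat{\mathbf g}_n|^2}{p_u\sum_{i\ne n}|\mathbf a^H\hat{\mathbf g}_i|^2+\nu\|\mathbf a\|^2},\qquad
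\nu=1+p_u\sum_{i=1}^N\frac{\beta_i(1-\eta_i)}{K_i+1}.
$$

We normalize each estimate by its own mean power. Put

$$
\kappa_i=\frac{K_i}{K_i+\eta_i},\qquad
s_i=\frac{Mp_u\beta_i(K_i+\eta_i)}{\nu(K_i+1)},\qquad
\mathbf u_i=\frac{\sqrt{\kappa_i}\,\bar{\mathbf h}_i+\sqrt{1-\kappa_i}\,\mathbf w_i}{\sqrt M}.
\tag{2}
$$

Then $\sqrt{p_u/\nu}\,\hat{\mathbf g}_i=\sqrt{s_i}\,\mathbf u_i$, $\ \mathbb E\{\|\mathbf u_i\|^2\}=1$ and $s_i\le Mp_u\beta_i$. Hence

$$
\gamma_n=s_nX,\qquad X=\frac{|\mathbf a^H\mathbf u_n|^2}{\|\mathbf a\|^2+\sum_{i\ne n}s_i|\mathbf a^H\mathbf u_i|^2}.
\tag{3}
$$

Let $\mathbf U=[\mathbf u_1,\dots,\mathbf u_N]$, which has full column rank with probability one. Up to an irrelevant scalar, MRC takes $\mathbf a=\mathbf u_n$, and ZF takes the component of $\mathbf u_n$ orthogonal to the other columns. Therefore

$$
X^{\sf mrc}=\frac{\|\mathbf u_n\|^4}{\|\mathbf u_n\|^2+\sum_{i\ne n}s_i|\mathbf u_n^H\mathbf u_i|^2},\qquad
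X^{\sf zf}=\min_{\mathbf v:\,v_n=1}\|\mathbf U\mathbf v\|^2.
\tag{4}
$$

## III. Analysis of Achievable Uplink Rate

We need two preliminary facts. The first turns a relative loss in $\gamma_n$ into a relative loss in rate.

**Lemma 1.** *If $s,y\ge0$, $t\le1$ and $y\ge ts$, then $\log_2(1+y)\ge t\log_2(1+s)$.*

*Proof.* For $t\le0$ this is trivial. For $0<t\le1$, concavity gives $\log_2(1+ts)\ge t\log_2(1+s)$. ∎

The second measures how far the columns of $\mathbf U$ are from orthonormal. Let $\boldsymbol\Delta=\mathbf U^H\mathbf U-\mathbf I_N$. Put $\phi_{ik}=|\bar{\mathbf h}_i^H\bar{\mathbf h}_k|$ for $i\ne k$, and $\phi_{ii}=0$.

**Lemma 2.** *For all $i,k$,*

$$
m_{ik}\triangleq\mathbb E\{|\Delta_{ik}|^2\}=\frac{1-\kappa_i\kappa_k}{M}+\frac{\kappa_i\kappa_k\phi_{ik}^2}{M^2}.
\tag{5}
$$

*In particular, $m_{ik}\le c/M$ unless $i$ and $k$ are aligned.*

*Proof.* See Appendix A. ∎

### A. Power-Scaling Law

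The deterministic equivalent of [3] is $\dot R_n=\log_2(1+\dot s_n)$, where

$$
\dot s_n=\begin{cases}Mp_u\beta_n,&\text{perfect CSI},\\[2pt]
Mp_u\beta_n\dfrac{K_n+\tau p_u\beta_n}{K_n+1},&\text{imperfect CSI}.\end{cases}
\tag{6}
$$

**Theorem 1.** *Suppose that no two users are aligned. For MRC and ZF receivers, with perfect or imperfect CSI, and for all $M\ge N$ and $p_u>0$,*

$$
(1-\varepsilon)\dot R_n\le R_n\le\dot R_n,\qquad \varepsilon=N\sqrt{c/M}+(c+1+\tau)Bp_u.
\tag{7}
$$

*In particular, if $p_u=E_u/M^\alpha$ for fixed $E_u>0$ and $\alpha>0$, then $R_n-\dot R_n\to0$ as $M\to\infty$.*

*Proof.* With perfect CSI, $s_n=\dot s_n$. With imperfect CSI, (1), (2) and $1\le\nu\le1+Bp_u$ give $\dot s_n\ge s_n\ge\dot s_n/[(1+Bp_u)(1+\tau Bp_u)]$. So in both cases

$$
\big(1-(1+\tau)Bp_u\big)\dot s_n\le s_n\le\dot s_n.
\tag{8}
$$

By (3) and the Cauchy–Schwarz inequality, $X\le\|\mathbf u_n\|^2$. Thus $\mathbb E\{\gamma_n\}\le\dot s_n$, and Jensen's inequality gives $R_n\le\dot R_n$.

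For the lower bound, we show that both receivers satisfy

$$
X\ge1-\delta,\qquad\delta=\|\boldsymbol\Delta\|_F+\sum_{i\ne n}s_i|\Delta_{ni}|^2.
\tag{9}
$$

*1) MRC receivers:* Applying $x^2/y\ge2x-y$ to (4) gives

$$
X^{\sf mrc}\ge\|\mathbf u_n\|^2-\sum_{i\ne n}s_i|\Delta_{ni}|^2\ge1-\delta,
$$

since $\|\mathbf u_n\|^2=1+\Delta_{nn}$.

*2) ZF receivers:* We may assume $\|\boldsymbol\Delta\|_F\le1$, because $X\ge0$. For $v_n=1$ we then have

$$
\|\mathbf U\mathbf v\|^2=\|\mathbf v\|^2+\mathbf v^H\boldsymbol\Delta\mathbf v\ge(1-\|\boldsymbol\Delta\|_F)\|\mathbf v\|^2\ge1-\delta.
$$

Now let $t=1-\delta-(1+\tau)Bp_u$. Then $\gamma_n\ge t\dot s_n$: this is trivial if $t\le0$, and otherwise follows by multiplying the lower bounds in (8) and (9). Lemma 1 gives, for every realization,

$$
\log_2(1+\gamma_n)\ge\big(1-\delta-(1+\tau)Bp_u\big)\dot R_n.
$$

Taking expectations proves (7), because Lemma 2 and $s_i\le Mp_u\beta_i$ give

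$$
\mathbb E\{\delta\}\le\Big(\sum_{i,k}m_{ik}\Big)^{1/2}+\sum_{i\ne n}s_im_{ni}\le N\sqrt{c/M}+cBp_u.
$$

Finally, for $p_u=E_u/M^\alpha$ we have $\varepsilon=O(M^{-\min(\alpha,1/2)})$ and $\dot R_n=O(\log M)$. Hence $\varepsilon\dot R_n\to0$. ∎

The last assertion of Theorem 1 is [3, Theorems 1, 3, 5 and 7]. The proof works because the relative error decays like a power of $M$ while the rate grows only logarithmically, so even a crude bound on $\mathbb E\{\delta\}$ suffices. The normalization (2) also removes any special treatment of $K_n=0$, where $\|\hat{\mathbf g}_n\|^2/M$ tends to zero under imperfect CSI.

The individual inequalities are all standard. In particular, the ZF step is the familiar smallest-eigenvalue bound (see, e.g., [9]). The simplification comes from combining them through Lemma 1 before taking expectations.

**Corollary 1.** *Under the hypothesis of Theorem 1, both receivers satisfy*

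$$
R_n\to\begin{cases}
\log_2(1+E_u\beta_n),&\text{perfect CSI},\ p_u=E_u/M,\\[2pt]
\log_2\!\big(1+\frac{K_nE_u\beta_n}{K_n+1}\big),&\text{imperfect CSI},\ K_n>0,\ p_u=E_u/M,\\[2pt]
\log_2(1+\tau E_u^2\beta_n^2),&\text{imperfect CSI},\ K_n=0,\ p_u=E_u/\sqrt M.
\end{cases}
$$

*In each case, a larger exponent $\alpha$ gives $R_n\to0$, and a smaller positive exponent gives $R_n\to\infty$.*

*Proof.* Substitute $p_u=E_u/M^\alpha$ in (6). ∎

### B. Arbitrary-Rank Channel Means

Coinciding angles lower the rank of the mean matrix. The next theorem allows arbitrary angles and identifies every case in which the conclusion of [3] holds.

**Theorem 2.** *Let $p_u=E_u/M^\alpha$ with $\alpha>0$. For either receiver and either type of CSI, $R_n-\dot R_n\to0$ if and only if $\alpha>1$ or no user is aligned with user $n$.*

*Proof.* See Appendix B. ∎

Thus the hypothesis of Theorem 1 is necessary for the $1/M$ law to hold for all users. This is the rate counterpart of the obstruction in [8, Scenario 3].

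### C. Closed-Form Approximations

The same quantities give the approximations of [3, Theorems 2, 4, 6 and 8]. For MRC, these replace the numerator and denominator in (4) by their means. For ZF, they use the mean Gram matrix $\mathbf C=\mathbb E\{\mathbf U^H\mathbf U\}$. In our notation they read $\tilde R_n=\log_2(1+s_n\tilde X)$, with

$$
\tilde X^{\sf mrc}=\frac{1+m_{nn}}{1+\sum_{i\ne n}s_im_{ni}},\qquad
\tilde X^{\sf zf}=\frac{1-N/M}{[\mathbf C^{-1}]_{nn}}.
$$

Here (5) supplies all the MRC moments. The matrices $\hat{\boldsymbol\Sigma}$ and $\tilde{\boldsymbol\Sigma}$ of [3] equal $\mathbf J^{1/2}\mathbf C\mathbf J^{1/2}$, with $\mathbf J=\operatorname{diag}\big(\frac{K_i+\eta_i}{K_i+1}\big)$.

**Corollary 2.** *Under the hypothesis of Theorem 1, for all $M>N$,*

$$
|R_n-\tilde R_n|\le(\varepsilon+N/M)\dot R_n.
$$

*In particular, $R_n-\tilde R_n\to0$ when $p_u=E_u/M^\alpha$ with $\alpha>0$.*

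*Proof.* In both cases, $1-\mathbb E\{\delta\}-N/M\le\tilde X\le1+1/M$. For MRC this follows from $1/(1+x)\ge1-x$ and $m_{nn}\le1/M$. For ZF it follows from (9), since

$$
\mathbb E\{X^{\sf zf}\}\le\min_{v_n=1}\mathbf v^H\mathbf C\mathbf v=\frac1{[\mathbf C^{-1}]_{nn}}\le C_{nn}=1.
$$

Then (8), Lemma 1 and Bernoulli's inequality give $(1-\varepsilon-N/M)\dot R_n\le\tilde R_n\le(1+1/M)\dot R_n$. Compare this with (7). ∎

This bound is informative in the power-scaling regime. It says nothing about the accuracy of $\tilde R_n$ at a fixed high power, which [3] assesses by simulation.

## IV. Conclusion

The four Ricean power-scaling theorems of [3] follow from one inequality for the instantaneous rate and one second-moment formula. The argument covers every positive scaling exponent and gives a finite-antenna error bound. For $\alpha\le1$, the law holds for a given user exactly when that user shares its LOS component with no other user.

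## Appendix A: Proof of Lemma 2

The entries $\xi_{mi}$ of $\sqrt M\,\mathbf U$ are independent complex Gaussian variables with $\mathbb E\{|\xi_{mi}|^2\}=1$, $|\mathbb E\{\xi_{mi}\}|^2=\kappa_i$ and

$$
\mathbb E\{|\xi_{mi}|^4\}=\kappa_i^2+4\kappa_i(1-\kappa_i)+2(1-\kappa_i)^2=2-\kappa_i^2.
$$

So $\xi_{mi}^*\xi_{mk}$ has variance $1-\kappa_i\kappa_k$, whether or not $i=k$. The inner product $\mathbf u_i^H\mathbf u_k$ is the average of $M$ independent terms of this kind, and $|\mathbb E\{\Delta_{ik}\}|^2=\kappa_i\kappa_k\phi_{ik}^2/M^2$. Adding the variance and the squared mean gives (5).

The last term of (5) vanishes if $i=k$ or $K_iK_k=0$. For any other non-aligned pair, $\phi_{ik}\le M$, and summing the geometric series gives $\phi_{ik}\le c-1$. Hence $\phi_{ik}^2\le(c-1)M$ and $m_{ik}\le c/M$. ∎

## Appendix B: Proof of Theorem 2

The bound $R_n\le\dot R_n$ did not use the angles, and $\dot R_n\to0$ for $\alpha>1$. This settles $\alpha>1$.

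Suppose that no user is aligned with $n$. For MRC, the proof of Theorem 1 applies with $|\Delta_{nn}|$ in place of $\|\boldsymbol\Delta\|_F$, and then involves only row $n$ of $\boldsymbol\Delta$.

For ZF, replace the columns other than $\mathbf u_n$ by the vectors $\mathbf w_i/\sqrt M$, $i\ne n$, together with one copy of each distinct $\bar{\mathbf h}_i/\sqrt M$ with $i\ne n$ and $K_i>0$. Their span contains the old one, so the minimum in (4) can only decrease. The new matrix has at most $2N-1$ columns, all of the form in (2) with $\kappa\in[0,1]$, and no aligned pair. Appendix A and the ZF step of Theorem 1 apply to it unchanged. Hence (7) holds for user $n$ with $2N-1$ in place of $N$, and $R_n-\dot R_n\to0$.

Conversely, let $\alpha\le1$ and let user $i$ be aligned with $n$. For any $\mathbf a$ and real $t$,

$$
|\mathbf a^H\mathbf u_n|\le\|\mathbf a\|\,\|\mathbf u_n-t\mathbf u_i\|+|t|\,|\mathbf a^H\mathbf u_i|.
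$$

By (3) and the Cauchy–Schwarz inequality, $X\le\|\mathbf u_n-t\mathbf u_i\|^2+t^2/s_i$. Since $\mathbb E\{\mathbf u_n^H\mathbf u_i\}=\sqrt{\kappa_n\kappa_i}$, taking expectations and minimizing over $t$ gives

$$
\mathbb E\{X\}\le1-\frac{\kappa_n\kappa_is_i}{1+s_i}.
$$

Because $K_nK_i>0$ and $\alpha\le1$, the quantities $\kappa_n$, $\kappa_i$, $s_i$ and $\dot s_n$ are bounded away from zero. So there is $q\in(0,1)$, independent of $M$, with $\mathbb E\{X\}\le1-q$ and $\dot s_n\ge q$. Jensen's inequality now yields

$$
\dot R_n-R_n\ge\log_2\frac{1+\dot s_n}{1+(1-q)\dot s_n}\ge\log_2\frac{1+q}{1+q-q^2}>0.
$$

Hence $R_n-\dot R_n$ does not tend to zero. ∎
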